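# Neutrino millicharges: limits from oscillations in ambient magnetic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that flavor-dependent and transition neutrino millicharges affect oscillations through the vector potentials of the terrestrial and Galactic magnetic fields. We derive the evolution equation from the one-photon vertex, obtain nonperturbative inequalities for the oscillation probabilities, and compare them with T2K and JUNO results. Barring an accidental cancellation, the geomagnetic potential bounds each charge, taken singly, by $(0.4\text{–}1.5)\times10^{-21}e$. This is about eight orders of magnitude beyond scattering experiments and six beyond stellar cooling. The Galactic potential constrains all eight flavor-dependent parameters at once. If its equatorial component is at least $10^{7}$ T m, the eigenvalues of an arbitrary charge matrix differ by less than $2.4\times10^{-22}e$.

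## I. INTRODUCTION

The neutrality of neutrinos is a prediction of the Standard Model that need not survive in its extensions. In the general one-photon vertex reviewed by Giunti and Studenikin (2015), the neutrino charge is a Hermitian matrix, with diagonal and transition elements.

One element is known to be extremely small. The neutrality of matter and charge conservation in $\beta$ decay give $|q_{\nu_e}|\lesssim3\times10^{-21}e$ (see Giunti and Studenikin, 2015). This argument does not constrain the transition charges, which can also make the charges of the flavor neutrinos unequal (Giunti et al., 2024).

The other elements have been constrained mainly by incoherent processes. Solar neutrino scattering in xenon detectors gives limits of order $10^{-13}e$ (Giunti and Ternes, 2023; see also De Romeri et al., 2026), and red-giant cooling gives $6.3\times10^{-15}e$ (Fung et al., 2024). For diagonal charges, Studenikin and Tokarev (2014) estimated $1.3\times10^{-19}e$ from pulsar rotation. The cosmological bound of Caprini and Ferreira (2005) concerns a net charge density and does not cover transition charges. A recent compilation is given by Jana et al. (2025).

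Here we use a coherent effect, which is linear in the charges. Several of its ingredients are known:

- Oscillations are sensitive to long-range potentials sourced by electron or neutron number (Grifols and Massó, 2004; Joshipura and Mohanty, 2004; Cardenas and Bustamante, 2026). In this context the electromagnetic source has been dropped, because celestial bodies are neutral (Heeck and Rodejohann, 2011).
- Background vector fields modulate or suppress oscillations (Kostelecký and Mewes, 2004; Alonso-Álvarez et al., 2023).
- Neutrino charge radii couple to the local electric current (Kouzakov et al., 2021).
- The ambient vector potential can be used to constrain the photon mass (Lakes, 1998; see Goldhaber and Nieto, 2010).

Our observation is that neutral bodies carry electric currents, whose large vector potential acts directly on the charge matrix. To our knowledge this has not been used to constrain neutrino millicharges.

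The paper is organized as follows. In Section II we derive the evolution equation, and in Section III we evaluate the potentials. In Section IV we obtain inequalities for the oscillation probabilities, which are compared with the data in Section V. Section VI contains our conclusions. Conventions and longer calculations are collected in the Appendices.

## II. CHARGE MATRIX AND FLAVOR EVOLUTION

In Subsection II.A we derive the potential generated by the charge matrix, and in Subsection II.B we discuss when it applies.

### A. Effective potential

For a photon with four-momentum $k$, the charge part of the vertex is (Giunti and Studenikin, 2015)

$$
\Lambda_\mu(k)=\left(\gamma_\mu-\frac{k_\mu\,\gamma\cdot k}{k^2}\right)f_Q(k^2),\qquad f_Q(0)\equiv eQ. \tag{2.1}
$$

Here $Q$ is a dimensionless Hermitian $3\times3$ matrix. For Majorana neutrinos it is imaginary and antisymmetric in the mass basis. As in the scattering analyses, we take $f_Q$ to be constant.

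Contracting Eq. (2.1) with an external field and using the Maxwell equations, we obtain

$$
\Lambda_\mu\tilde A^\mu=eQ\,\gamma_\mu\tilde{\mathcal A}^\mu,\qquad
\tilde{\mathcal A}^\mu=\tilde A^\mu-\frac{k^\mu\,k\cdot\tilde A}{k^2}=-\frac{\tilde j^\mu}{k^2}. \tag{2.2}
$$

The field $\mathcal A^\mu$ is gauge invariant. If $j^\mu$ is the current of a target electron, Eq. (2.2) gives the amplitude used in scattering experiments. If it is a static macroscopic current, then $\mathcal A^0$ is the Coulomb potential and

$$
\vec{\mathcal A}(\vec x)=\int\frac{\vec j(\vec x\,')\,d^3x'}{4\pi|\vec x-\vec x\,'|},\qquad
\vec\nabla\times\vec{\mathcal A}=\vec B,\qquad\vec\nabla\cdot\vec{\mathcal A}=0. \tag{2.3}
$$

For an ultrarelativistic neutrino with energy $E$ and direction $\vec n$, the forward matrix element of $\gamma^\mu$ is $2E(1,\vec n)$. Dividing by the normalization $2E$, we find that the flavor amplitudes evolve along the path as

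$$
i\frac{d\psi}{ds}=H\psi,\qquad H=H_0+wQ,\qquad w=e\,(\mathcal A^0-\vec n\cdot\vec{\mathcal A}). \tag{2.4}
$$

Here $Q$ is written in the flavor basis, and

$$
H_0=U\,\frac{\mathrm{diag}(m_1^2,m_2^2,m_3^2)}{2E}\,U^\dagger+\mathrm{diag}(V_{\rm CC},0,0). \tag{2.5}
$$

For antineutrinos, $U$ and $Q$ are conjugated, and $V_{\rm CC}$ and $w$ change sign. None of the inequalities below is affected by this change. Equation (2.4) requires $|w|\,\|Q\|\ll E$, which the existing limits guarantee for the potentials considered here.

The part of $Q$ proportional to the identity gives only an overall phase. We measure the rest by

$$
\Delta Q=g_<+g_>, \tag{2.6}
$$

where $g_<\le g_>$ are the two gaps between consecutive eigenvalues of $Q$. In any orthonormal basis, for $a\ne b$,

$$
|Q_{ab}|\le\Delta Q/2,\qquad|Q_{aa}-Q_{bb}|\le\Delta Q. \tag{2.7}
$$

### B. Theoretical considerations

If the vertex has no pole at $k^2=0$, the transition charges between neutrinos of different mass vanish. Local models with unbroken electromagnetic gauge symmetry and the observed mixing have $Q\propto\mathbb 1$ (Jana et al., 2025). Like the scattering searches, our analysis is an experimental test of this expectation.

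A nontrivial $Q$ can be imitated by an ultralight boson of mass $M$ with flavor-dependent couplings and kinetic mixing with the photon (Holdom, 1986). In this case $f_Q=eQ\,k^2/(k^2-M^2)$. Our terrestrial limits then require $M\ll R_\oplus^{-1}\simeq3\times10^{-14}$ eV. Our Galactic limits require $M\ll(100\ \text{pc})^{-1}$ and no screening by vortices (Adelberger et al., 2007). For the constant form factor in Eq. (2.1) there is no such restriction.

## III. AMBIENT POTENTIALS

Sources that rotate with the Earth give a constant $w$ on a fixed baseline. Distant sources give a potential that is uniform over the Earth, with a component of size $A_\perp$ in the equatorial plane. Therefore,

$$
w=\bar w+w_1\cos\theta,\qquad w_1=e\,n_\perp A_\perp, \tag{3.1}
$$

where $\theta$ is the sidereal phase and $n_\perp$ is the equatorial component of $\vec n$.

### A. Terrestrial potential

The geomagnetic dipole gives $\vec{\mathcal A}=R_\oplus^3\,\vec G\times\vec r/r^3$, with $|\vec G|\simeq30\ \mu$T. As shown in Appendix B, its integral along the chord from a source at $R_\oplus\hat r_S$ to a detector at $R_\oplus\hat r_D$ is

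$$
\int\vec{\mathcal A}\cdot d\vec s=2R_\oplus^2\,\frac{\vec G\cdot(\hat r_S\times\hat r_D)}{1+\hat r_S\cdot\hat r_D}. \tag{3.2}
$$

The mean value of $\vec n\cdot\vec{\mathcal A}$ is 167 T m for T2K and 58 T m for the NuMI beam. With the harmonics up to degree four, these values become about 179 and 49 T m. Taking the smaller value in each case, we adopt

$$
|\bar w|_{\rm T2K}=5.0\times10^{10}\ \text{eV},\qquad|\bar w|_{\rm NuMI}=1.4\times10^{10}\ \text{eV}. \tag{3.3}
$$

The toroidal field hidden in the core adds an unknown gradient to $\vec{\mathcal A}$. A gradient cannot change the circulation of $\vec{\mathcal A}$ around a circle of latitude, but it can change the local value. Distant sources can also contribute to $\bar w$. In using Eq. (3.3) we assume that these terms do not accidentally cancel the known one. The resulting limits scale as $1/|\bar w|$.

### B. Galactic potential

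Lakes (1998) estimated $|\vec{\mathcal A}|\approx2\times10^9$ T m from the regular Galactic field. The local value is not measured and could be accidentally small (Goldhaber and Nieto, 2010). The turbulent field allows us to estimate how unlikely this is.

Let us model it as an isotropic Gaussian field, independent of the other sources. Its correlation length is $\ell_c=\pi\langle k^{-1}\rangle$, where the average is over the magnetic energy spectrum. Each component of its potential has variance

$$
\sigma^2=\frac13B_{\rm rms}^2\langle k^{-2}\rangle\ge\frac{B_{\rm rms}^2\ell_c^2}{3\pi^2}. \tag{3.4}
$$

Whatever the other sources contribute, the probability density of the total equatorial potential cannot exceed $1/2\pi\sigma^2$. Hence,

$$
\text{Prob}(A_\perp<a)\le a^2/2\sigma^2. \tag{3.5}
$$

The representative values $B_{\rm rms}=3\ \mu$G and $\ell_c=50$ pc (cf. Ohno and Shibata, 1993) give $\sigma\ge8.5\times10^7$ T m. We adopt the reference value

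$$
A_\perp=10^7\ \text{T m},\qquad eA_\perp=3.0\times10^{15}\ \text{eV}. \tag{3.6}
$$

In this model it is exceeded with probability greater than 99%. The limits based on $A_\perp$ hold for any $\bar w$.

## IV. BOUNDS ON OSCILLATION PROBABILITIES

The charges to be excluded span many orders of magnitude, so an expansion in $Q$ is not sufficient. In this Section we give inequalities that hold for all $Q$ and all mixing angles. We take $H$ to be constant along a baseline of length $L$. The only property of $H_0$ that we use is the difference $d$ between its largest and smallest eigenvalues.

### A. Decoupling of a charge eigenstate

Let $Qu=Q_uu$, with the other eigenvalues of $Q$ at a distance of at least $g$ from $Q_u$. Let $h_0$ be the midpoint of the spectrum of $H_0$, so that $\|H_0-h_0\|=d/2$. The operator

$$
R=w(Q-Q_u)+(H_0-h_0) \tag{4.1}
$$

commutes with $H$, and so $\|R\psi(s)\|$ is constant.

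If $\psi=u$ at one end of the baseline, this constant is at most $d/2$. At the other end the triangle inequality gives $|w|\,\|(Q-Q_u)\psi\|\le d$. Therefore,

$$
1-|\langle u|\psi\rangle|^2\le\eta^2,\qquad\eta\equiv\frac{d}{g|w|}. \tag{4.2}
$$

If $u$ is a flavor state, every transition into or out of that flavor has probability at most $\eta^2$.

This result is stable under small variations along the path. With $Y(s)=(H_0-h_0)/w$, the norm of $(Q-Q_u+Y)\psi$ changes at a rate of at most $\|dY/ds\|$. Hence $d/|w|$ is simply replaced by $\|Y(0)\|+\|Y(L)\|+\int\|dY/ds\|\,ds$.

### B. Average over sidereal time

We denote by a bar over a probability its average over a uniform $\theta$. As shown in Appendix C, for at least half of the time

$$
|w|\ge W\equiv\max(|\bar w|,\,w_1/2). \tag{4.3}
$$

Now let $u$ belong to the largest or the smallest eigenvalue of $Q$, with gap $g>0$, and let $x_\ell=|\langle\nu_\ell|u\rangle|^2$. The rotation of the Earth randomizes the phase between $u$ and the other states. In Appendix C we prove that, for any $\bar w$,

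$$
\overline P_{\mu\tau}\le\frac{1+x_e^2}{2}+\sqrt{\frac{E_*}{gw_1}}, \tag{4.4}
$$

where

$$
E_*=\left(\frac4\pi\sqrt K+\frac1{\sqrt{2\pi L}}\right)^2,\qquad K=d\left(2+\frac{dL}4\right). \tag{4.5}
$$

We also prove that, if $c\equiv2x_e-1>0$,

$$
\overline P_{ee}\ge c\left(c-\frac4\pi\sqrt{\frac d{gw_1}}\right). \tag{4.6}
$$

The two inequalities are complementary. For a large gap, an almost complete $\nu_\mu\to\nu_\tau$ conversion requires $u$ to be close to $\nu_e$. This in turn forbids a deep $\nu_e$ disappearance.

## V. EXPERIMENTAL LIMITS

In Subsection V.A we specify the data. We then consider individual charges (V.B), an arbitrary charge matrix (V.C), and the sharper limits that follow from published fits (V.D).

### A. Input data

T2K has $L=295$ km and $n_\perp\simeq1$. Its spectra are well described by three-neutrino oscillations (Abe et al., 2023). For $0.5<E<0.7$ GeV, the fitted parameters correspond to $P_{\mu\mu}\approx0.03$ and $P_{\mu e}\approx0.065$. We require only $\overline P_{\mu\mu}+\overline P_{\mu e}\le0.17$ and the presence of $\nu_e$ appearance. With three-flavor unitarity, our conditions are

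$$
\overline P_{\mu\tau}\ge0.83,\qquad\overline P_{\mu e}\ge0.04. \tag{5.1}
$$

JUNO, at $L=52.5$ km, measured $\sin^2\vartheta_{12}=0.3092\pm0.0087$ and $\Delta m_{21}^2=(7.50\pm0.12)\times10^{-5}\ \text{eV}^2$ (Abusleme et al., 2025). These values correspond to $P_{ee}\approx0.17$ for $2.6<E<3.6$ MeV. We require

$$
\overline P_{ee}\le0.25. \tag{5.2}
$$

The JUNO baselines are almost horizontal at latitude $22^\circ$, so that $n_\perp\ge0.36$ whatever their azimuth.

Equations (5.1) and (5.2) are conservative readings of the published results, averaged over the stated energy windows. We treat the exposures as uniform in sidereal time. We have performed no new fit, and we attach no confidence level to the limits based on these conditions.

The measured squared-mass differences were extracted assuming $Q=0$. To avoid circularity, we bound $d$ with the cosmological limit $\sum m_k<0.12$ eV (Aghanim et al., 2020), which gives $d\le(0.12\ \text{eV})^2/2E+V_{\rm CC}$. At the lower edges of the two windows,

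$$
d_{\rm T2K}=1.45\times10^{-11}\ \text{eV},\qquad d_{\rm JUNO}=2.8\times10^{-9}\ \text{eV}. \tag{5.3}
$$

For T2K we then have $dL=21.7$, $K=1.08\times10^{-10}$ eV, and

$$
E_*=1.84\times10^{-10}\ \text{eV}. \tag{5.4}
$$

### B. Individual charges

Let us first add to a universal charge a single diagonal element $q$, or a single transition element $q$ with any phase. In each case one flavor state is an eigenvector of $Q$ with gap $g=|q|$. It is $\nu_\mu$ for $Q_{\mu\mu}$ or $Q_{e\tau}$, $\nu_\tau$ for $Q_{\tau\tau}$ or $Q_{e\mu}$, and $\nu_e$ for $Q_{ee}$ or $Q_{\mu\tau}$.

In the first four cases, Eqs. (4.2) and (4.3) give $\overline P_{\mu\tau}\le\frac12+\frac12(d/|q|W)^2$ whenever $|q|W>d$. From Eq. (5.1) we obtain

$$
|q|\le\frac{d_{\rm T2K}}{\sqrt{0.66}\,W}=\frac{1.8\times10^{-11}\ \text{eV}}W. \tag{5.5}
$$

In the last two cases we use $\nu_e$ appearance. For $w_1<|\bar w|$, Eqs. (4.2) and (5.1) give

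$$
|q|\le\frac{5\,d_{\rm T2K}}{|\bar w|-w_1}. \tag{5.6}
$$

For large $w_1$, the element $Q_{ee}$ is bounded by Eq. (4.6) with $c=1$, and $Q_{\mu\tau}$ by Eq. (5.7) below. The results are listed in Table I.

| Quantity | Scattering | Terrestrial potential | Galactic potential |
|---|---|---|---|
| $Q_{\mu\mu}$, $Q_{\tau\tau}$ | $7.5\times10^{-13}$ | $3.6\times10^{-22}$ | $1.2\times10^{-26}$ |
| $Q_{e\mu}$, $Q_{e\tau}$ | $4.1\times10^{-13}$ | $3.6\times10^{-22}$ | $1.2\times10^{-26}$ |
| $Q_{\mu\tau}$ | $5.2\times10^{-13}$ | $1.5\times10^{-21}$ | $1.5\times10^{-24}$ |
| $Q_{ee}$ | $7.0\times10^{-13}$ | $1.5\times10^{-21}$ | $7.5\times10^{-24}$ |
| $\Delta Q$, arbitrary $Q$ | – | – | $2.4\times10^{-22}$ |

**Table I.** Upper limits on absolute values. The scattering limits are the combined 90% CL results of Giunti and Ternes (2023); other analyses are stronger by a factor of a few. The terrestrial column uses Eq. (3.3), with $w_1=0$ in the third and fourth rows. The Galactic column uses Eq. (3.6) and scales as $1/A_\perp$. Our diagonal limits refer to the difference from the common charge of the other two flavors.

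### C. Arbitrary charge matrix

A static potential on one baseline cannot bound an arbitrary matrix. For example, if $Q$ commutes with $H_0$ and all its eigenvalue differences are multiples of $2\pi/\bar wL$, it has no effect. The sidereal variation removes such degeneracies.

Let us first bound the smaller gap. The two extreme eigenvectors of $Q$ are orthogonal, so one of them has $x_e\le1/2$. Its gap is at least $g_<$. Equations (4.4) and (5.1) then give $0.83\le0.625+\sqrt{E_*/(g_<\,eA_\perp)}$, that is,

$$
g_<\,eA_\perp\le4.4\times10^{-9}\ \text{eV}. \tag{5.7}
$$

For the larger gap, suppose that $g_>\,eA_\perp\ge7\times10^{-7}$ eV, and let $u$ be the corresponding extreme eigenvector. For T2K, the square root in Eq. (4.4) is smaller than 0.0165. Hence $x_e^2\ge0.627$ and $c\ge0.583$.

For JUNO we have $g_>w_1\ge2.52\times10^{-7}$ eV, and Eq. (4.6) gives

$$
\overline P_{ee}\ge0.583\,(0.583-0.135)>0.26. \tag{5.8}
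$$

This contradicts Eq. (5.2), so $g_>\,eA_\perp<7\times10^{-7}$ eV. Adding the two gaps, we obtain for every Hermitian charge matrix

$$
\boxed{\;\Delta Q<2.4\times10^{-22}\left(\frac{10^7\ \text{T m}}{A_\perp}\right).\;} \tag{5.9}
$$

By Eq. (2.7), every transition charge in the flavor or mass basis is smaller than half of this value.

The improvement depends little on the reference value of the potential: Eq. (5.9) is stronger than the red-giant limit for any $A_\perp>0.4$ T m. The coefficient does depend on the margins in Eqs. (5.1) and (5.2). With Eq. (5.2), the argument gives a finite limit as long as $\overline P_{\mu\tau}>0.782$.

For Dirac neutrinos, the neutrality of matter fixes $Q_{ee}$ under the usual assumption of charge balance in $\beta$ decay. At the reference potential, Eq. (5.9) extends the limit $3\times10^{-21}e$ to all flavor and mass states, even in the presence of transition charges.

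For Majorana neutrinos, the eigenvalues of $Q$ are $0$ and $\pm Q_{\rm M}$, so the two gaps are equal. Equation (5.7) then bounds the whole matrix with T2K alone:

$$
Q_{\rm M}=\sqrt{|Q_{12}|^2+|Q_{13}|^2+|Q_{23}|^2}<1.5\times10^{-24}\left(\frac{10^7\ \text{T m}}{A_\perp}\right). \tag{5.10}
$$

### D. Limits from published fits

For a static potential on a single baseline, Eq. (2.4) is the Hamiltonian of nonstandard interactions, with

$$
\varepsilon_{\ell\ell'}V_{\rm CC}=\bar w\,Q_{\ell\ell'}. \tag{5.11}
$$

Varying one parameter at a time, NOvA found $|\varepsilon_{e\mu}|\lesssim0.3$ and $|\varepsilon_{e\tau}|\lesssim0.4$ at 90% CL, with a degenerate solution at $|\varepsilon_{e\tau}|\approx1.8$ (Acero et al., 2024). MINOS found $-0.20<\varepsilon_{\mu\tau}<0.07$ at 90% CL for real $\varepsilon_{\mu\tau}$ (Adamson et al., 2013).

With the terrestrial potential alone, these results become

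$$
|Q_{e\mu}|\lesssim2\times10^{-24},\qquad|Q_{e\tau}|\lesssim3\times10^{-24},\qquad|Q_{\mu\tau}|\lesssim1.5\times10^{-24}, \tag{5.12}
$$

where the last limit is for real $Q_{\mu\tau}$. The degenerate solution is at $|Q_{e\tau}|\approx1.3\times10^{-23}$. These limits are sharper than the terrestrial ones in Table I, but they apply only within the parameter ranges explored by the fits.

## VI. SUMMARY AND PERSPECTIVES

We have shown that the vertex used to search for neutrino millicharges in scattering also couples neutrinos coherently to the currents that generate the terrestrial and Galactic magnetic fields. The observed oscillations then require the charge matrix to be almost proportional to the identity.

The inequalities in Section IV are exact consequences of Eq. (2.4) for a Hamiltonian that is constant along the baseline. The numerical limits also rest on the data conditions in Subsection V.A and on the size of the potential. The terrestrial limits assume no accidental cancellation. The Galactic limits depend on $A_\perp$, which we have estimated but which is not measured. The method gives no information on a universal Dirac charge, on the dipole moments, or on the charge radii.

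Dedicated analyses should go further. Equation (3.2) predicts an east–west dependence of atmospheric neutrino oscillations, over a continuous range of baselines. Moreover, $eQ\mathcal A^\mu$ has the form of the CPT-odd coefficient $(a_L)^\mu$ of Kostelecký and Mewes (2004). Searches for sidereal variations, such as that of Abbasi et al. (2010), are therefore also searches for neutrino millicharges.

## APPENDIX A: CONVENTIONS AND CONSTANTS

We set $\hbar=c=1$. Matrix norms are operator norms, and $P_{\ell\ell'}$ is the probability of $\nu_\ell\to\nu_{\ell'}$. We use

$$
e\times1\ \text{T m}=3.0\times10^8\ \text{eV},\qquad1\ \text{km}=5.07\times10^9\ \text{eV}^{-1},\qquad R_\oplus=6371\ \text{km},
$$

and $V_{\rm CC}\simeq1.0\times10^{-13}$ eV in the crust.

## APPENDIX B: CALCULATION OF THE GEOMAGNETIC POTENTIAL

Outside the core we have $\vec B=-\vec\nabla\sum_l\Psi_l$, where $\Psi_l$ is harmonic and homogeneous of degree $-l-1$. The identity

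$$
\vec\nabla\times(\vec r\times\vec\nabla\Psi)=\vec r\,\nabla^2\Psi-\vec\nabla(\Psi+\vec r\cdot\vec\nabla\Psi)
$$

shows that, up to the gradient discussed in Subsection III.A,

$$
\vec{\mathcal A}=-\sum_l\frac1l\,\vec r\times\vec\nabla\Psi_l. \tag{B1}
$$

The dipole term is $\Psi_1=R_\oplus^3\,\vec G\cdot\vec r/r^3$. Along a chord of length $L$, the vector $\vec r\times\vec n=R_\oplus^2(\hat r_S\times\hat r_D)/L$ is constant. Moreover, $\int ds/r^3=L/(r_{\min}^2R_\oplus)$, with $r_{\min}^2=R_\oplus^2(1+\hat r_S\cdot\hat r_D)/2$. These relations give Eq. (3.2).

For the epoch 2015 (Alken et al., 2021),

$$
\vec G=(g_1^1,h_1^1,g_1^0)=(-1.502,\ 4.796,\ -29.441)\ \mu\text{T}.
$$

The T2K beam runs from (36.45° N, 140.60° E) to (36.43° N, 137.31° E). The NOvA baseline runs from (41.84° N, 88.27° W) to (48.38° N, 92.83° W). The triple products in Eq. (3.2) are 1.21 and 1.14 $\mu$T, which give the mean values 167 and 58 T m.

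For a horizontal direction at an angle $\alpha$ west of north, Eq. (B1) gives

$$
\vec n\cdot\vec{\mathcal A}=R_\oplus\sum_l\frac{B_l^{\rm N}\sin\alpha+B_l^{\rm E}\cos\alpha}l, \tag{B2}
$$

where $B_l^{\rm N}$ and $B_l^{\rm E}$ are the northward and eastward fields of degree $l$. At the midpoints of the baselines, for $l=1,\dots,4$, we find:

- **T2K** ($\alpha\simeq90^\circ$): $B_l^{\rm N}\simeq(26.2,\,6.3,\,-4.9,\,1.3)\ \mu$T, which gives 179 T m.
- **NuMI** ($\alpha\simeq26^\circ$): $B_l^{\rm N}\simeq(17.4,\,2.2,\,-3.6,\,0.5)\ \mu$T and $B_l^{\rm E}\simeq(1.5,\,-4.5,\,3.4,\,-1.0)\ \mu$T, which give 49 T m.

## APPENDIX C: CALCULATION OF THE SIDEREAL AVERAGES

### 1. Distribution of the potential

The variable $z=\cos\theta$ has density $1/(\pi\sqrt{1-z^2})$, which is even and increases with $|z|$. An interval of given length therefore has the largest probability when it touches an end of $[-1,1]$. For $m\le w_1$ this gives

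$$
\text{Prob}(|w|\le m)\le\frac2\pi\arcsin\sqrt{\frac m{w_1}}. \tag{C1}
$$

Hence $|w|\ge w_1/2$ for at least half of the time. Also, $|w|\ge|\bar w|$ whenever $\bar w\cos\theta\ge0$. Together these prove Eq. (4.3).

Now put $r=m/w_1\le1$. Writing $\langle\cdot\rangle_\theta$ for the sidereal average, we have

$$
\left\langle\min\left(1,\frac m{|w|}\right)\right\rangle_\theta
=\int_0^1\text{Prob}\left(|w|\le\frac mt\right)dt
\le\frac2\pi\left[\arcsin\sqrt r+\sqrt{r(1-r)}\right]\le\frac4\pi\sqrt r. \tag{C2}
$$

The last step holds because the bracket equals $2\int_0^{\sqrt r}\sqrt{1-t^2}\,dt$. For $r>1$ the final bound is trivial.

### 2. Transition probability

We shift $Q$ by a multiple of the identity and, if necessary, reverse the signs of $Q$ and $w$. Then $Qu=0$, and the restriction of $Q$ to the plane orthogonal to $u$ satisfies $Q_\perp\ge g$.

We split $H=\tilde H+H_{\rm o}$, with

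$$
\tilde H=\begin{pmatrix}h&0\\0&H_\perp+wQ_\perp\end{pmatrix},\qquad H_{\rm o}=|b\rangle\langle u|+|u\rangle\langle b|. \tag{C3}
$$

Here $h$, $H_\perp$ and $b\perp u$ are the blocks of $H_0$. They satisfy $\|b\|\le d/2$ and $\|H_\perp-h\|\le d$.

We compare $S(s)=e^{-iHs}$ with $\tilde S(s)=e^{-i\tilde Hs}$ by integration by parts, a standard method for strong-coupling limits (see Burgarth et al., 2022). For $g|w|>d$, define

$$
|a\rangle=(H_\perp+wQ_\perp-h)^{-1}|b\rangle,\qquad X=|a\rangle\langle u|-|u\rangle\langle a|.
$$

Then $[\tilde H,X]=H_{\rm o}$ and $\|X\|\le d/[2(g|w|-d)]$. We have

$$
\frac d{ds}\left[S(L-s)(1-X)\tilde S(s)\right]=-i\,S(L-s)\,H_{\rm o}X\,\tilde S(s).
$$

Integrating from $0$ to $L$, we obtain

$$
\|S(L)-\tilde S(L)\|\le\|X\|\,(2+L\|b\|)\le\frac{K-d}{g|w|-d}. \tag{C4}
$$

The right-hand side is at most $K/g|w|$ when $g|w|\ge K$.

The probabilities of an outcome in two normalized states differ by at most the distance between the states, and by at most one. Thus the probabilities $P$ and $\tilde P$ generated by $H$ and $\tilde H$ satisfy $|P-\tilde P|\le\min(1,K/g|w|)$ for all $w$. By Eq. (C2),

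$$
\left|\overline P_{\mu\tau}-\langle\tilde P_{\mu\tau}\rangle_\theta\right|\le\frac4\pi\sqrt{\frac K{gw_1}}. \tag{C5}
$$

The amplitude generated by $\tilde H$ is

$$
e^{-ihL}\langle\nu_\tau|u\rangle\langle u|\nu_\mu\rangle+\langle\nu_\tau|T(z)|\nu_\mu\rangle,
\qquad T(z)=e^{-i[H_\perp+(\bar w+w_1z)Q_\perp]L}, \tag{C6}
$$

where $T$ acts in the plane orthogonal to $u$.

The function $T(z)$ is entire. For $\operatorname{Im}z=-y\le0$, the Hermitian part of its exponent is at most $-ygw_1L$, so that $\|T\|\le e^{-ygw_1L}$. We can therefore deform the integration over $[-1,1]$ into the two half-lines $z=\pm1-iy$. On these lines $|1-z^2|\ge2y$, which gives

$$
\|\langle T\rangle_\theta\|\le\frac2\pi\int_0^\infty\frac{e^{-ygw_1L}}{\sqrt{2y}}\,dy=\sqrt{\frac2{\pi gw_1L}}. \tag{C7}
$$

We now square Eq. (C6) and average. The two direct terms sum to at most

$$
x_\mu x_\tau+(1-x_\mu)(1-x_\tau)=x_e+2x_\mu x_\tau\le\frac{1+x_e^2}2. \tag{C8}
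$$

The interference term is at most

$$
2\sqrt{x_\mu(1-x_\mu)\,x_\tau(1-x_\tau)}\;\|\langle T\rangle_\theta\|\le\frac1{\sqrt{2\pi gw_1L}}. \tag{C9}
$$

Adding Eqs. (C5), (C8) and (C9), we obtain Eq. (4.4).

### 3. Survival probability

We first show that, for $c>0$ and every $w$,

$$
P_{ee}\ge c^2-\eta. \tag{C10}
$$

Only $\eta<1$ needs to be considered. Let $v$ be the lowest eigenvector of $H$ if $w>0$, and the highest if $w<0$. Write $v=u\cos\epsilon+u'\sin\epsilon$, where $u'$ is a unit vector orthogonal to $u$ and $0\le\epsilon\le\pi/2$.

The vector $v$ is also the corresponding extreme eigenvector of the compression of $H$ to the plane of $u$ and $u'$. Since $g|w|>d$, the diagonal element of $u$ is the lower one for $w>0$ and the higher one for $w<0$. Hence $\epsilon<\pi/4$.

With $v'=-u\sin\epsilon+u'\cos\epsilon$, the condition $\langle v'|H|v\rangle=0$ gives

$$
\tfrac12\,g|w|\sin2\epsilon\le|\langle v'|H_0|v\rangle|\le d/2.
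$$

Therefore $\sin2\epsilon\le\eta$, which is a special case of the theorem of Davis and Kahan (1970).

Put $x_e=\cos^2\beta$, so that $c=\cos2\beta$. By the triangle inequality for angles, $p\equiv|\langle\nu_e|v\rangle|^2\ge\cos^2(\beta+\epsilon)$. The other eigenvectors of $H$ carry the weight $1-p$, and so

$$
|\langle\nu_e|S(L)|\nu_e\rangle|\ge2p-1\ge\cos(2\beta+2\epsilon).
$$

If $2\beta+2\epsilon\le\pi/2$, it follows that

$$
P_{ee}\ge c^2-\sin2\epsilon\,\sin(4\beta+2\epsilon)\ge c^2-\eta.
$$

Otherwise $\eta\ge\sin2\epsilon>c\ge c^2$, and Eq. (C10) is trivial.

Since $P_{ee}\ge0$, Eq. (C10) implies $P_{ee}\ge c^2[1-\min(1,\eta/c^2)]$. Averaging with Eq. (C2) for $m=d/(gc^2)$, we obtain Eq. (4.6).
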